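\documentclass[11pt,a4paper]{article}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ID}{\mathrm{ID}}
\newcommand{\UN}{\mathrm{UN}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\dpair}{d_{\mathrm{pair}}}
\newcommand{\dbor}{d_{\mathrm{Borda}}}
\newcommand{\dell}{d_{\mathrm{pos}}^{\ell_1}}
\newcommand{\demd}{d_{\mathrm{pos}}^{\mathrm{emd}}}

\title{Diameters and Shortest Paths Among Elections: Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Boehmer et al.\ determined the diameters of six metrics among
  elections and analyzed how well these metrics are approximated by
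  paths of smallest steps. We give short, self-contained proofs of both
  theorems. One of our arguments, which replaces a computer search, also
  confirms their conjecture that the pairwise metric is not
  $\alpha$-intrinsic for any~$\alpha$.
\end{abstract}

\section{Introduction}

We consider six ways of measuring how different two ordinal elections
are: the swap and discrete metrics of Faliszewski et
al.~\cite{isomorphism}, the EMD-positionwise and pairwise metrics of
Szufa et al.~\cite{map}, and the $\ell_1$-positionwise and Bordawise
metrics. Boehmer, Faliszewski, Niedermeier, Szufa, and
W\k{a}s~\cite{metrics} compared them and proved two main theorems about
their geometry. The first one says that, under each of the six, no two
elections are farther apart than identity and uniformity; this settled a
conjecture from~\cite{compass}. The second one, whose proof is the
longest in their paper, says which of the metrics are intrinsic and
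shows that the positionwise ones miss this property by a factor of
exactly two.

We reprove both theorems in full. The simplifications are as follows:
\begin{enumerate}
\item The diameter theorem originally needed five separate arguments. We
  cover five of the metrics with a single one, by noting that the
  aggregate representation of one vote is a $0/1$ matrix. The sixth
  metric takes three sentences.
\item For the positionwise metrics, we follow individual tokens instead
  of matrix entries. A single greedy rule then replaces the two nested
  inductions and the case analysis in the EMD upper bound, and each
  lower bound becomes a short count.
\item For the pairwise metric, the original proof relies on exhaustive
  search. We use a parity argument, which gives more: The metric is not
  $\alpha$-intrinsic for any $\alpha$, as conjectured in~\cite{metrics}.
\end{enumerate}

Several of our ingredients come from earlier work. Averaging over all
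candidate matchings is how the swap and discrete diameters are found
in~\cite{metrics}. From that paper we also take the direct argument that
these two metrics are intrinsic, the elementary moves on position
matrices, and the example elections for the Bordawise and positionwise
lower bounds. The moves are classic in the study of contingency
tables~\cite{dia-stu}, and our $\ell_1$ upper bound is the usual
distance-reduction argument from that area (see, e.g.,~\cite{tak-aok}).
Our EMD upper bound is a many-voter analogue of the inequality of
Diaconis and Graham~\cite{dia-gra} between inversions and Spearman's
footrule; Duchin and Tapp~\cite{duc-tap} use essentially the same greedy
rule to connect two single ballots. The only outside result that our
proofs invoke is K\H{o}nig's theorem on regular bipartite multigraphs.

\section{Preliminaries}

We write $\|A\|$ for the sum of the absolute values of the entries of a
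matrix~$A$.

\paragraph{Elections.}
Fix a set $C$ of $m$ candidates and let $\calL(C)$ be the set of votes,
i.e., of total orders on $C$. An election is a sequence of $n$ votes.
Our metrics ignore the names of the candidates, so nothing is lost by
using the same $C$ for all elections of a given size. For a permutation
$\sigma$ of $C$, we obtain $\sigma(v)$ and $\sigma(E)$ by renaming the
candidates in vote $v$ or election $E$. An identity election, $\ID$,
consists of $n$ copies of one vote. If $m!$ divides $n$, then the
uniformity election, $\UN$, consists of $n/m!$ copies of every vote.

\paragraph{Aggregate Representations.}
For an election $E$, let $\calM_E(c,c')$ count the votes that put $c$
ahead of~$c'$ (the diagonal is zero). Let $\calP_E(c,j)$ count the votes
that put $c$ on position $j$, and let
$\hat\calP_E(c,j) = \sum_{i \le j}\calP_E(c,i)$. In the \emph{position
matrix} $\calP_E$, rows are positions and columns are candidates. A
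candidate earns $m-j$ Borda points from each vote that puts it on
position~$j$. By $S_j(E)$ we mean the sum of the $j$ highest Borda
scores in~$E$.

\paragraph{Metrics Among Elections.}
Let $X = (x_1,\dots,x_n)$ and $Y = (y_1,\dots,y_n)$ be elections. Their
\emph{swap} and \emph{discrete} distances are
\[
  \min_{\sigma}\min_{\rho} \sum_{i=1}^n \delta\big(\sigma(x_i),y_{\rho(i)}\big),
\]
where $\sigma$ permutes the candidates and $\rho$ permutes the voters.
In the swap case, $\delta(u,v)$ counts the pairs of candidates on which
$u$ and $v$ disagree. In the discrete case, it is $1$ if $u \ne v$ and
$0$ otherwise. The \emph{pairwise}, \emph{$\ell_1$-positionwise},
\emph{EMD-positionwise}, and \emph{Bordawise} distances are:
\begin{align*}
  \dpair(X,Y) &= \min_\sigma \|\calM_{\sigma(X)} - \calM_Y\|, &
  \dell(X,Y) &= \min_\sigma \|\calP_{\sigma(X)} - \calP_Y\|,\\
  \demd(X,Y) &= \min_\sigma \|\hat\calP_{\sigma(X)} - \hat\calP_Y\|, &
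  \dbor(X,Y) &= \sum_{j=1}^m |S_j(X) - S_j(Y)|.
\end{align*}
These are the definitions from~\cite{metrics}, with the earth mover's
distance written out through prefix sums. As there, we say ``metric''
even though distinct elections may be at distance zero.

\section{Diameter}

We start with Theorem~3 of~\cite{metrics} (stated there for even $m$).

\begin{theorem}\label{thm:diameter}
  Suppose that $m!$ divides $n$. Under each of the six metrics, all
  elections $X$ and $Y$ with $m$ candidates and $n$ voters satisfy
  $d(X,Y) \le d(\ID,\UN)$.
\end{theorem}

\begin{proof}
  First, consider the five metrics other than Bordawise. The swap and
  discrete ones come with a distance $\delta$ among votes. For the
  remaining three, let $\varphi(v)$ be the matrix $\calM$, $\calP$, or
  $\hat\calP$ of the election whose only vote is $v$, and put
  $\delta(u,v) = \|\varphi(u)-\varphi(v)\|$. Each $\varphi(v)$ is a
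  $0/1$ matrix, and the matrix of an election is the sum of the matrices
  of its votes. In all five cases,
  \begin{equation}\label{eq:votes}
    d(X,Y) \le \min_\sigma \sum_{i=1}^n \delta\big(\sigma(x_i),y_i\big),
    \qquad\text{with equality if } Y = \ID.
  \end{equation}
  Indeed, for swap and discrete we have only fixed the matching of the
  voters, which is irrelevant if $Y=\ID$. For the other three, we have
  applied the triangle inequality to
  $\sum_i \big(\varphi(\sigma(x_i)) - \varphi(y_i)\big)$. If all $y_i$
  are equal, then this loses nothing: In a given entry, the summands are
  all nonnegative if $\varphi(y_1)$ has a $0$ there, and all nonpositive
  if it has a~$1$.

  Let $\mu$ be the average of $\delta(u,v)$ over $u \in \calL(C)$. It
  does not depend on $v$, because renaming the candidates in both votes
  preserves $\delta$. If $\sigma$ is uniformly random, then so is each
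  $\sigma(x_i)$. Hence, the sum in~\eqref{eq:votes} has expectation
  $n\mu$, and $d(X,Y) \le n\mu$. For $X=\UN$ and $Y=\ID$, the sum is
  exactly $n\mu$ for every $\sigma$, so $d(\UN,\ID) = n\mu$.

  It remains to consider Bordawise. The $j$ highest scores average at
  least the mean score, and no $j$ candidates collect more from a vote
  than its top $j$ do, so $S_j(\UN) \le S_j(E) \le S_j(\ID)$ for every
  election~$E$. Thus $|S_j(X)-S_j(Y)| \le S_j(\ID)-S_j(\UN)$, and we sum
  over~$j$.
\end{proof}

\section{Metrics as Graphs}

From now on, let $m,n \ge 2$ (otherwise all distances are zero). Given a
metric $d$, we write $\lambda$ for its smallest nonzero value. As in the
graphs of~\cite{metrics}, we identify elections that are at distance
zero.

\begin{definition}
  A \emph{path} of length $k$ from $X$ to $Y$ is a sequence of elections
  $X = E_0, E_1, \dots, E_k$ such that $d(E_{i-1},E_i) = \lambda$ for
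  all $i$ and $d(E_k,Y) = 0$. A metric is \emph{$\alpha$-intrinsic} if
  every two elections $X$, $Y$ of the same size are joined by a path
  whose length $k$ satisfies $k\lambda \le \alpha \cdot d(X,Y)$. It is
  \emph{intrinsic} if it is $1$-intrinsic.
\end{definition}

The next result is Theorem~4 of~\cite{metrics}, except that in part~(b)
that theorem only excludes $\alpha=1$.

\begin{theorem}\label{thm:intrinsic}
  \begin{enumerate}
  \item[(a)] The swap and discrete metrics are both intrinsic.
  \item[(b)] There is no $\alpha$ for which the pairwise or the
    Bordawise metric is $\alpha$-intrinsic.
  \item[(c)] Each of the two positionwise metrics is $\alpha$-intrinsic
    if and only if $\alpha \ge 2$.
  \end{enumerate}
\end{theorem}

We prove the three parts in turn. Note that $\lambda=1$ for swap,
discrete, and Bordawise, $\lambda=2$ for pairwise and EMD-positionwise,
and $\lambda=4$ for $\ell_1$-positionwise. These values are attained by
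$\ID$ and the election obtained from it by one swap of adjacent
candidates. Smaller ones are ruled out by integrality, by the identity
$\calM_E(c,c')+\calM_E(c',c)=n$, and, for the positionwise metrics, in
Section~\ref{sec:pos}.

To build a path, it is enough to make moves of distance \emph{at most}
$\lambda$, since those of distance zero can be dropped. To analyze a
path (for a metric other than Bordawise), we rename the candidates in
$E_1, E_2, \dots$, one election after another, so that the identity
matching attains each $d(E_{i-1},E_i)$. We call the resulting path
\emph{aligned}. It may end in a renamed copy of the representation
of~$Y$, which our lower bounds take into account.

\subsection{Discrete and Swap}

Fix optimal matchings of the candidates and voters. Then $d(X,Y)$ vote
replacements (for discrete) or $d(X,Y)$ swaps of adjacent candidates
(for swap) turn $X$ into a renamed and reordered copy of $Y$. Each of
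them is a move of distance at most $1$. This proves part~(a).

\subsection{Pairwise and Bordawise}

For Bordawise, let $X$ consist of the votes $a \succ b \succ c$ and
$c \succ b \succ a$. All its scores are $2$, so $S_1(X)=2$ and
$S_2(X)=4$. An election of this size with any other scores has highest
score at least $3$ and lowest score at most $1$, so it has $S_1 \ge 3$
and $S_2 \ge 5$. Thus, no election is at distance $1$ from $X$, and no
path at all leads from $X$ to $\ID$.

For pairwise, part~(b) follows from the next lemma, which forces
$\alpha > k/2$ for every~$k$.

\begin{lemma}
  For every positive integer $k$, there are two-voter elections $X$ and
  $Y$ with $\dpair(X,Y) \le 4$ that are not joined by any path of length
  at most $k$.
\end{lemma}

\begin{proof}
  We use candidates $a$, $b$, $c$ and five blocks $K_1,\dots,K_5$, each
  with $2k+2$ candidates in a fixed order. The votes, from the top to
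  the bottom, are:
  \[
    X\colon\;
    \begin{array}{l}
      a\;K_1\;b\;K_2\;c\;K_3\;K_4\;K_5,\\
      K_1\;K_2\;K_3\;a\;K_4\;b\;K_5\;c,
    \end{array}
    \qquad\qquad
    Y\colon\;
    \begin{array}{l}
      a\;K_1\;b\;K_2\;K_3\;K_4\;K_5\;c,\\
      K_1\;K_2\;c\;K_3\;a\;K_4\;b\;K_5.
    \end{array}
  \]
  Call two candidates \emph{tied} if the two votes disagree on them. The
  only difference between $\calM_X$ and $\calM_Y$ is that in $Y$
  candidate $c$ is tied with $a$ and with $b$. So $\dpair(X,Y) \le 4$.

  Suppose that there is an aligned path of length at most $k$ from $X$
  to $Y$. Each step changes $\calM$ on a single unordered pair, so each
  block has at least two \emph{untouched} candidates, who belong to no
  changed pair. Pick an untouched $z_j \in K_j$ for each $j$. In every
  election on the path, both votes rank $z_1 \succ \dots \succ z_5$, and
  each of $a$, $b$, $c$ is tied with the same three $z_j$'s as in $X$.
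  Hence, relative to the $z_j$'s, each of $a$, $b$, $c$ takes its left
  place in the pattern
  \[
    a\quad z_1\quad b\quad z_2\quad c\quad z_3\quad a\quad z_4\quad b\quad z_5\quad c
  \]
  in one vote and its right place in the other. Two of them are tied
  exactly if they take their left places in different votes. So the
  number of tied pairs within $\{a,b,c\}$ is always $0$ or $2$. It
  starts at $0$ and a step changes it by at most one, so it stays $0$.

  In the last election, then, $a$, $b$, and $c$ are pairwise untied, and
  each is tied with at least six untouched candidates. This is not a
  renaming of $\calM_Y$: In $Y$, only $a$, $b$, and $c$ have more than
  three ties, and $a$ is tied with~$c$.
\end{proof}

\subsection[L1-Positionwise and EMD-Positionwise]{$\boldsymbol{\ell_1}$-Positionwise and EMD-Positionwise}\label{sec:pos}

By K\H{o}nig's theorem~\cite{konig}, the edges of an $n$-regular
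bipartite multigraph split into $n$ perfect matchings. So every
nonnegative integer $m \times m$ matrix with all row and column sums
equal to $n$ is the position matrix of an election (see
also~\cite{compass}), and we can work with such matrices directly.

We picture a position matrix $P$ as $m$ rows of $n$ \emph{tokens} each,
with row $1$ at the top, where $P(c,j)$ tokens in row $j$ have label
$c$. In an \emph{exchange}, two tokens from different rows trade places.
The exchange is \emph{adjacent} if the rows are consecutive. The result
is again a position matrix.

Let $P \ne Q$ be position matrices. All rows and columns of $P-Q$ sum to
zero, so $\|P-Q\| \ge 4$, with equality exactly if the nonzero entries
are $\pm1$ and form the corners of a rectangle. All rows of
$\hat P-\hat Q$ sum to zero, so $\|\hat P-\hat Q\| \ge 2$, with equality
exactly if the nonzero entries are a $+1$ and a $-1$ in the same row. In
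other words, the smallest steps are exchanges under $\dell$, and
adjacent exchanges under $\demd$. The next two lemmas give part~(c).

\begin{lemma}
  Both positionwise metrics are $2$-intrinsic.
\end{lemma}

\begin{proof}
  Rename the candidates so that the identity matching attains
  $D = d(X,Y)$. We need to turn $\calP_X$ into $\calP_Y$ using at most
  $D/2$ exchanges if $d=\dell$, and at most $D$ adjacent exchanges if
  $d=\demd$. In both cases, we give each token of $\calP_X$ a
  \emph{target} row, so that sending all tokens to their targets yields
  $\calP_Y$. A token is \emph{misplaced} while it is outside its target
  row. Each row holds $n$ tokens and is the target of $n$ tokens, so at
  all times:
  \begin{equation}\tag{$*$}\label{eq:full}
    \text{the target row of a misplaced token contains a misplaced token.}
  \end{equation}

  \emph{The $\ell_1$ case.} For all $c$ and $j$, let
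  $\min\{\calP_X(c,j),\calP_Y(c,j)\}$ of the tokens with label $c$ in
  row $j$ have target $j$. This leaves $D/2$ misplaced tokens.
  By~\eqref{eq:full}, we can exchange any of them with a misplaced token
  in its target row, which lowers their number. So $D/2$ exchanges
  suffice.

  \emph{The EMD case.} For each $c$, match the tokens with label $c$ in
  $\calP_X$ to those in $\calP_Y$ in top-to-bottom order. Exactly
  $|\hat\calP_X(c,j)-\hat\calP_Y(c,j)|$ of them have to cross the
  boundary between rows $j$ and $j+1$. So the total distance $\Phi$ of
  the tokens from their targets is initially $D$.

  Suppose that $\Phi>0$. By~\eqref{eq:full}, a topmost misplaced token
  has to go down and a bottommost one has to go up. Thus, we can choose
  a token $s$ in row $p$ that has to go down and a token $t$ in row
  $q>p$ that has to go up, with $q-p$ as small as possible. No token
  strictly between these rows is misplaced, so, by~\eqref{eq:full}, the
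  target of $s$ is at least $q$ and that of $t$ is at most $p$.
  Exchanging $s$ and $t$ therefore lowers $\Phi$ by $2(q-p)$. We can do
  this with $2(q-p)-1$ adjacent exchanges: Move $s$ down row by row,
  trading with $t$ at the last step, and then move $t$ up, trading with
  the tokens that $s$ displaced. By repeating this, we reach $\Phi=0$
  after at most $D$ adjacent exchanges.
\end{proof}

\begin{lemma}
  If a positionwise metric is $\alpha$-intrinsic, then $\alpha \ge 2$.
\end{lemma}

\begin{proof}
  Let $X$ consist of $2m$ copies of the vote $c_1 \succ \dots \succ c_m$,
  so that all tokens with label $c_j$ start in row $j$. We obtain $Y$ by
  replacing one vote, as specified below. Consider an aligned path of
  length $k$ from $X$ to $Y$. We will show that $k \ge m-1$ in the
  $\ell_1$ case and $k \ge 2m-3$ in the EMD case, so we may assume that
  $k \le 2m-2$. The path ends in $\calP_Y$ with permuted columns. Its
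  diagonal entries never fall below $2m-k \ge 2$, whereas the
  off-diagonal entries of $\calP_Y$ are at most $1$. Hence, it ends in
  $\calP_Y$ itself.

  \emph{The $\ell_1$ case.} The new vote is
  $c_2 \succ \dots \succ c_m \succ c_1$, so $\dell(X,Y) \le 2m$. For
  each $j \ge 2$, some token gets from row $j$ to row $j-1$. Thus, the
  $k$ exchanges, viewed as edges between rows, connect all $m$ rows. So
  $k \ge m-1$ and $\alpha \ge 4(m-1)/(2m)$.

  \emph{The EMD case.} The new vote is the old one with $c_1$ and $c_m$
  interchanged, so $\demd(X,Y) \le 2(m-1)$. Some token $s$ gets from row
  $1$ to row $m$, and some token $t$ gets from row $m$ to row $1$. For
  each of the $m-1$ boundaries between rows, mark the exchange in which
  $s$ first crosses it and the one in which $t$ first crosses it. An
  adjacent exchange involves one boundary, and $s$ and $t$ reach the
  boundaries in opposite orders, so at most one exchange is marked
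  twice. So $k \ge 2m-3$ and $\alpha \ge 2(2m-3)/(2m-2)$.

  Both bounds on $\alpha$ tend to $2$ as $m$ grows.
\end{proof}

\section{Summary}

The diameter theorem comes down to averaging a distance between single
votes, and the factor of two for the positionwise metrics comes down to
sorting tokens. For the pairwise metric, we found elections at distance
at most $4$ whose shortest paths are arbitrarily long. They have only
two voters, and we ask if the same can happen when there are many more
voters than candidates.

\end{document}
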